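\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Black holes and holomorphic curves]{Non-BPS black holes, holomorphic
curves and weak gravity on complete intersection Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak gravity conjecture requires that every charged black hole be heavy
enough to decay into particles. For M-theory on a Calabi--Yau threefold we
compare the mass of a static spherically symmetric black hole, whose moduli
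vary in the K\"ahler cone, with the least area of a combination of holomorphic
and antiholomorphic curves of the same charge. We prove that the mass is at
least this area whenever the cubic intersection form is a hyperbolic
polynomial. This gives the convex hull form of the conjecture for these black
holes, for all charges and all asymptotic moduli, on every complete
intersection Calabi--Yau threefold in a product of projective spaces. For an
arbitrary Calabi--Yau threefold we obtain the inequality with a factor $2/3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a Calabi--Yau threefold, by which we mean a smooth complex
projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Put
$V=H^2(X,\R)$, so that $V^*=H_2(X,\R)$, and let $\cK\subset V$ be the K\"ahler
cone. The volume $\cV(t)=t^3/6$ defines a Riemannian metric
\[
 G_t=-\mathrm{Hess}_t\log\cV
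\]
on $\cK$. It is the $L^2$-product of harmonic forms, divided by the volume. We
write $\langle\cdot,\cdot\rangle_t$ and $\|\cdot\|_t$ for the corresponding
inner products and norms on both $V$ and $V^*$.

M-theory on $X$ is described at low energy by a five-dimensional supergravity
theory. Its electric charges lie in $V^*$ and its vector multiplet scalars, the
moduli, take values in $\cK\cap\{\cV=1\}$. Of its field equations we need only
the Hamiltonian constraint (see Appendix \ref{app}). Accordingly, a {\it black
hole} of charge $q\in V^*$ will be a number $r_h\ge0$ together with $C^1$ maps
\[
 \mu\colon(r_h,\infty)\to\R,\qquad t\colon(r_h,\infty)\to\cK\cap\{\cV=1\}
\]
which satisfy
\begin{gather}
 \mu'\ \ge\ \frac r6\,(r^2-\mu)\,\|t'\|_t^2+\frac{2}{3r^3}\,\|q\|_t^2,
 \label{constraint}\\
 \mu(r)<r^2,\qquad \lim_{r\to r_h}\mu(r)=r_h^2, \label{horizon}
\end{gather}
and for which the limits
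\[
 t_\infty=\lim_{r\to\infty}t(r)\in\cK,\qquad
 M=\tfrac32\lim_{r\to\infty}\mu(r)<\infty
\]
exist. The number $M$ is the mass. The horizon is {\it non-degenerate} if
$r_h>0$, both maps extend to $C^1$ maps on $[r_h,\infty)$ with the same
targets, and $\mu'(r_h)<2r_h$. Extremal black holes are included in the
definition.

The theory also contains particles. A membrane wrapped on a holomorphic curve
$C\subset X$ is a BPS particle of charge $[C]$ and mass $C\cdot t_\infty$, and
the opposite orientation gives its antiparticle. The least mass with which
such particles can carry the charge $q$ is
\begin{equation}\label{defm}
 m(q,t)=\inf\Big\{\sum_i|c_i|\;C_i\cdot t\ \Big|\ q=\sum_ic_i[C_i],\
 c_i\in\R\Big\},
\end{equation}
evaluated at $t=t_\infty$. This is the analogue of the stable norm in which
only holomorphic curves are admitted as cycles. The weak gravity conjecture
\cite{AMNV07}, in the convex hull form of \cite{CR14}, asks that the vector
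$q/M$ of every large black hole lie in the closed convex hull of the
charge-to-mass vectors of the particles. The vector $q/M$ lies in the closed
convex hull of the vectors $\pm[C]/(C\cdot t_\infty)$ if and only if
\begin{equation}\label{wgc}
 M\ \ge\ m(q,t_\infty).
\end{equation}

If $q$ or $-q$ is effective, then $m(q,t)=|q(t)|$ and \eqref{wgc} is the BPS
bound. The tests of the conjecture in \cite{AHR21,GHMMR23} concern such
charges, and those in \cite{CMWW23} concern weak coupling limits. For the other
charges no general formula for the least mass of a black hole is known. Long,
Sheshmani, Vafa and Yau \cite{LSVY23} computed non-BPS extremal black holes
with constant moduli on a number of threefolds. They found that \eqref{wgc}
holds in all their examples, although its analogue for black strings and
divisors can fail, and they left open whether it can fail for a black hole.
Models with two K\"ahler parameters were surveyed in \cite{MMT22}. The question
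whether all non-BPS black holes behave in this way is stated in \cite{MT23};
the exceptions reported there are discussed in section \ref{toric}. For
constant moduli, \eqref{wgc} reduces to the pointwise estimate
$m(q,t)\le\sqrt3\,\|q\|_t$. This is the convex hull bound for K\"ahler axions,
which was recently proved for every $X$ by Chandra \cite{Ch26}.

The moduli of a charged solution can be constant only if $t_\infty$ is a
critical point of $\|q\|_t$ on $\{\cV=1\}$. Otherwise they move towards smaller
values of $\|q\|_t$, and the mass can be less than $\sqrt3\,\|q\|_{t_\infty}$.
The pointwise estimate then says nothing about \eqref{wgc}. Our results put no
condition on $q$, on $t_\infty$, or on the distance travelled by the moduli.

We call $X$ {\it hyperbolic} if its cubic form is hyperbolic in the sense of
G{\aa}rding, that is, if there is a class $e\in\cK$ such that for every
$x\in V$ the polynomial $s\mapsto(x+se)^3$ has only real roots.

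\begin{theorem}\label{main}
If $X$ is hyperbolic, then every black hole satisfies $M\ge m(q,t_\infty)$. The
inequality is strict if the horizon is non-degenerate.
\end{theorem}

For an integral class $q$ the coefficients in \eqref{defm} may be taken
rational. Strict inequality therefore means that for some integer $k\ge1$ there
are effective integral curves $C_+,C_-$ with $[C_+]-[C_-]=kq$ whose total area
is less than $kM$.

The complete intersection Calabi--Yau threefolds in products of projective
spaces were classified in \cite{CDLS88}. The standard list has $7890$ families,
of which $22$ are products and are excluded by our conventions.

\begin{cor}\label{cicy}
Let $X$ be a smooth member of any of the remaining $7868$ families, or a free
quotient of one. Then \eqref{wgc} holds for every black hole.
\end{cor}

For example, let $X\subset(\PP^1)^4$ be a smooth hypersurface of degree
$(2,2,2,2)$, with hyperplane classes $H_1,\dots,H_4$, and let
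$t_\infty=\sum t_iH_i$ and $q_i=q(H_i)$. The BPS bound reads
$M\ge|\sum q_it_i|$, whereas the corollary gives
\[
 M\ \ge\ |q_1|t_1+|q_2|t_2+|q_3|t_3+|q_4|t_4 .
\]

Without hyperbolicity we prove the following.

\begin{theorem}\label{general}
On every Calabi--Yau threefold, every black hole satisfies
$M\ge\frac23\,m(q,t_\infty)$. If $h^{1,1}(X)\le2$, then $M\ge m(q,t_\infty)$.
\end{theorem}

We do not know whether the factor $2/3$ can be removed when $X$ is not
hyperbolic and $h^{1,1}\ge3$. As in \cite{LSVY23}, the black holes are
spherically symmetric and their moduli stay in the K\"ahler cone. For solutions
which pass through flops we obtain only the bound with the factor $2/3$ (Remark
\ref{flops}). We make no claim about the tower and sublattice versions of the
conjecture.

The proof of Theorem \ref{main} starts from the dual description of $m$ as a
maximum over decompositions $t=a+b$ into nef classes. We increase this maximum
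by letting $a$ and $b$ range over the closure of the whole hyperbolicity cone.
The main point is Proposition \ref{obtuse}: for a cubic, the normals to this
cone at two boundary points $a$ and $b$ have non-positive inner product in the
metric $G_{a+b}$. This makes the increased maximum a subsolution of the
Hamilton--Jacobi equation for the mass.

In section \ref{hodge} we collect what we need about the metric $G$ and the
norm $m$. Section \ref{mass} derives mass bounds from subsolutions. Theorem
\ref{main} is proved in section \ref{hyp} and Theorem \ref{general} in section
\ref{arb}. Section \ref{examples} contains the proof of Corollary \ref{cicy}
and two further examples. In Appendix \ref{app} we obtain \eqref{constraint}
from the supergravity action.

\section{The Hodge metric and piecewise holomorphic cycles}\label{hodge}

We begin with formulas for $G$ and its inverse. For $x,y\in V$ we regard the
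product $xy$ as the element $z\mapsto xyz$ of $V^*$. Let
$h_t=d_t\log\cV=3t^2/t^3$. Differentiating once more gives
\begin{equation}\label{G}
 G_t(x,y)=h_t(x)h_t(y)-\frac{6\,txy}{t^3}.
\end{equation}
In particular $G_t(t,\cdot)=h_t$, and therefore
\begin{equation}\label{euler}
 \|t\|_t^2=\|h_t\|_t^2=3,\qquad \langle n,h_t\rangle_t=n(t)\quad(n\in V^*).
\end{equation}
Suppose that $t^3>0$ and that $G_t$ is positive definite. Then the form
$(x,y)\mapsto txy$ is positive on $t$ and negative definite on its orthogonal
complement $\ker h_t$, so it is non-degenerate. Every $n\in V^*$ can thus be
written uniquely as $n=t\xi$ with $\xi\in V$. The vector
$x=\frac12n(t)\,t-\frac16t^3\,\xi$ satisfies $h_t(x)=n(t)$, and \eqref{G} gives
$G_t(x,\cdot)=n$. Hence
\begin{equation}\label{Ginv}
 \langle n,n'\rangle_t=\frac12\,n(t)\,n'(t)-\frac{t^3}{6}\,n'(\xi),
 \qquad n=t\xi .
\end{equation}

Let $\omega$ be any K\"ahler form in the class $t$. A real $(1,1)$-form $\phi$
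with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ with respect to $\omega$
satisfies
\[
 |\phi|^2=\sum\lambda_i^2=\Big(\sum\lambda_i\Big)^2
 -6\,\frac{\omega\wedge\phi^2}{\omega^3}.
\]
If $\phi$ is the harmonic representative of $x$, its trace is the constant
$h_t(x)$. So $G_t(x,x)$ is the mean value of $|\phi|^2$, and $G$ is positive
definite on $\cK$. The next lemma uses the estimate of the $L^2$-norm of a
cohomology class by its comass, as in \cite{BK03} and
\cite[Proposition 6.1]{MS10}.

\begin{lem}\label{acute}
If $a,b\in\overline\cK$ and $t=a+b\in\cK$, then $\|a-b\|_t^2\le3$.
Equivalently, $\langle a,b\rangle_t\ge0$.
\end{lem}
\begin{proof}
By continuity we may assume that $a$ and $b$ are represented by K\"ahler forms
$\omega_a$ and $\omega_b$. With respect to $\omega=\omega_a+\omega_b$ the
eigenvalues of $\omega_a-\omega_b$ lie in $(-1,1)$. Thus this form has comass
at most $1$, and $|\omega_a-\omega_b|^2\le3$. The harmonic representative has
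the least $L^2$-norm in its class, so $\|a-b\|_t^2\le3=\|a+b\|_t^2$.
\end{proof}

We will need cones larger than $\cK$. By a {\it moduli cone} we mean an open
convex cone $\Gamma\supset\cK$ which contains no line, and on which $\cV>0$ and
$G$ is positive definite. Let $\Gamma^*\subset V^*$ be the closed dual cone.
For $q\in V^*$ and $t\in\Gamma$ put
\begin{equation}\label{defF}
 F_\Gamma(q,t)=\max\{\,q(a-b)\mid a,b\in\overline\Gamma,\ a+b=t\,\}.
\end{equation}
The following is a finite-dimensional version of the duality between mass and
comass \cite{Fed74}.

\begin{lem}\label{duality}
For every moduli cone $\Gamma$,
\begin{equation}\label{minF}
 F_\Gamma(q,t)=\min\{\,n_+(t)+n_-(t)\mid n_\pm\in\Gamma^*,\ n_+-n_-=q\,\}.
\end{equation}
If $(a,b)$ is optimal in \eqref{defF} and $(n_+,n_-)$ is optimal in
\eqref{minF}, then $n_+(b)=n_-(a)=0$. Moreover $m=F_\cK\le F_\Gamma$ on
$V^*\times\cK$.
\end{lem}
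\begin{proof}
The set $S=\{n\in\Gamma^*\mid n(t)=1\}$ is convex. It is compact because
$\Gamma$ is open, and it spans $V^*$ because $\Gamma$ contains no line. So the
minimum in \eqref{minF} is attained, and as a function of $q$ it is the norm
whose unit ball is the convex hull of $S\cup(-S)$. The dual unit ball consists
of the $x\in V$ with $|n(x)|\le n(t)$ for all $n\in\Gamma^*$, that is, with
$t\pm x\in\overline\Gamma$. Writing $2a=t+x$ and $2b=t-x$ we obtain
\eqref{minF}. The second statement follows from
\[
 n_+(t)+n_-(t)-q(a-b)=2n_+(b)+2n_-(a),
\]
in which both terms on the right are non-negative.

Since $h^{2,0}=0$, the cone $\cK$ is the ample cone, and by Kleiman's criterion
\cite{Kl66} its dual is the closed cone of curves. For $\Gamma=\cK$ the set $S$
is therefore the closed convex hull of the classes $[C]/(C\cdot t)$. A convex
neighbourhood of $0$ and its closure define the same norm, so $F_\cK=m$. The
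inequality $F_\cK\le F_\Gamma$ is clear from \eqref{defF}.
\end{proof}

Lemmas \ref{acute} and \ref{duality} together recover the pointwise estimate
$m(q,t)\le\sqrt3\,\|q\|_t$ mentioned in the introduction.

\section{Subsolutions and lower bounds for the mass}\label{mass}

Fix a moduli cone $\Gamma$ and a charge $q$. A {\it black hole in $\Gamma$} is
defined as in the introduction, with $\Gamma$ in place of $\cK$. Every black
hole is a black hole in $\Gamma$. We call a locally Lipschitz function
$F\colon\Gamma\to\R$ a {\it subsolution} if for every $t\in\Gamma$ there is
$p\in V^*$ such that
\begin{equation}\label{sub}
 F(t+x)\le F(t)+p(x)+o(x)\quad(x\to0),\qquad p(t)=F(t),\qquad
 \|p\|_t\le\|q\|_t .
\end{equation}
A $C^1$ function which is homogeneous of degree one is a subsolution if and
only if $\|dF\|_t\le\|q\|_t$. The case of equality is the equation for a fake
superpotential \cite{CD07}. For differentiable $F$ the next proposition is a
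known Bogomol'nyi bound, see \cite[Appendix A.2.3]{HHRR23}. We prove it in the
form that we need, using only \eqref{constraint} and \eqref{horizon}.

\begin{pro}\label{bogo}
If $F$ is a subsolution, then every black hole in $\Gamma$ of charge $q$
satisfies $M\ge F(t_\infty)$. The inequality is strict if the horizon is
non-degenerate.
\end{pro}
\begin{proof}
Put
\[
 u=\sqrt{1-\mu/r^2},\qquad E=3r^2(1-u)=\frac{3\mu}{1+u},\qquad f(r)=F(t(r)).
\]
The function $\mu$ is non-decreasing, so $\mu\ge r_h^2\ge0$. Hence $0<u\le1$
and $E\ge0$, and $E\to M$ as $r\to\infty$. Differentiating and using
\eqref{constraint} we get
\begin{equation}\label{Eprime}
 E'=\frac{3\mu'}{2u}-\frac{E^2}{3r^3u}
 \ \ge\ \frac{r^3u}{4}\|t'\|_t^2+\frac{\|q\|_t^2-E^2/3}{r^3u}.
\end{equation}

The function $f$ is locally Lipschitz. Let $r$ be a point at which it is
differentiable, and choose $p$ as in \eqref{sub} at $t(r)$. The first condition
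in \eqref{sub}, applied on both sides of $r$, gives $f'=p(t')$. Since
$\cV(t(r))=1$ we have $h_t(t')=0$, so we may replace $p$ by
$p_0=p-\frac13fh_t$. By \eqref{euler},
\[
 \|p_0\|_t^2=\|p\|_t^2-f^2/3\le\|q\|_t^2-f^2/3 .
\]
It follows that
\[
 f'\le\|p_0\|_t\|t'\|_t\le\frac{r^3u}{4}\|t'\|_t^2
 +\frac{\|q\|_t^2-f^2/3}{r^3u}.
\]
Together with \eqref{Eprime} this shows that $D=f-E$ satisfies
\begin{equation}\label{Dprime}
 D'\le-\frac{E+f}{3r^3u}\,D
\end{equation}
almost everywhere.

Next we look at the horizon. By \eqref{horizon} and the mean value theorem
there is a sequence $r_k\to r_h$ with $\mu'(r_k)<2r_k$. At these points
\eqref{constraint} gives $\|q\|_t^2<3r_k^4$, and so
\[
 f(r_k)=p(t)\le\sqrt3\,\|q\|_t<3r_k^2 .
\]
Thus $D(r_k)<3r_k^2u(r_k)=3r_k\sqrt{r_k^2-\mu(r_k)}$, and the right hand side
tends to $0$.

Suppose that $D(\rho)>0$ for some $\rho$. Wherever $D>0$ we have $f>E\ge0$, so
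$D$ is decreasing there by \eqref{Dprime}. Therefore $D\ge D(\rho)$ on all of
$(r_h,\rho]$, which contradicts the behaviour along the sequence $r_k$. Hence
$D\le0$, and letting $r\to\infty$ gives $F(t_\infty)\le M$.

If the horizon is non-degenerate, the same estimate at $r_h$ gives
$f(r_h)<3r_h^2=E(r_h)$. The functions $E$ and $f$ are bounded, $u\to1$ at
infinity, and $u^2$ has a simple zero at $r_h$. So the coefficient
$c=(E+f)/(3r^3u)$ is integrable on $(r_h,\infty)$, and \eqref{Dprime} yields
$F(t_\infty)-M\le D(r_h)\exp(-\int c\,dr)<0$.
\end{proof}

We say that a moduli cone $\Gamma$ has {\it obtuse normals} if
\[
 \langle n,n'\rangle_{a+b}\le0
\]
whenever $a,b\in\overline\Gamma$, $a+b\in\Gamma$, $n,n'\in\Gamma^*$ and
$n(a)=n'(b)=0$.

\begin{cor}\label{criterion}
If $\Gamma$ has obtuse normals, then $F_\Gamma(q,\cdot)$ is a subsolution for
every $q$. Consequently every black hole in $\Gamma$ satisfies
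$M\ge F_\Gamma(q,t_\infty)$, with strict inequality if the horizon is
non-degenerate.
\end{cor}
\begin{proof}
By \eqref{minF} the function $F_\Gamma(q,\cdot)$ is concave, hence locally
Lipschitz. Let $(n_+,n_-)$ be optimal at $t$ and put $p=n_++n_-$. Then
$F_\Gamma(q,s)\le p(s)$ for all $s\in\Gamma$, with equality at $s=t$. Lemma
\ref{duality} and the hypothesis give $\langle n_+,n_-\rangle_t\le0$. Therefore
\[
 \|p\|_t^2=\|q\|_t^2+4\langle n_+,n_-\rangle_t\le\|q\|_t^2 . \qedhere
\]
\end{proof}

\begin{rem}
Up to a positive factor, $-\langle n_+,n_-\rangle_t$ is the long range
repulsion between a BPS particle of charge $n_+$ and an anti-BPS particle of
charge $-n_-$. The sign of this force was proposed in \cite[\S2.3]{LSVY23} as a
heuristic test for \eqref{wgc}.
\end{rem}

\section{Hyperbolic cubic forms and their normals}\label{hyp}

We first recall the basic theorem of G{\aa}rding \cite{Ga59}. A real
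homogeneous polynomial $P$ of degree $d$ is hyperbolic with respect to $e$ if
$P(e)>0$ and $s\mapsto P(x+se)$ has only real roots for every $x$. In this case
the component $\Lambda$ of $\{P>0\}$ containing $e$ is an open convex cone, the
{\it hyperbolicity cone}, and $P$ is hyperbolic with respect to every
$t\in\Lambda$. Thus
\begin{equation}\label{roots}
 P(t+sx)=P(t)\prod_{i=1}^d(1+s\lambda_i)
\end{equation}
with real numbers $\lambda_i=\lambda_i(t,x)$. They are all positive if and only
if $x\in\Lambda$.

For the rest of this section $X$ is hyperbolic, $P(x)=x^3$, and $\Lambda$ is
the hyperbolicity cone containing $e\in\cK$.

\begin{lem}\label{basic}
The cone $\Lambda$ is a moduli cone. For $a\in\overline\Lambda$ we have
$a^2\in\Lambda^*$. If $a\in\partial\Lambda$ and $a^2\ne0$, then the following
statements hold.
\begin{enumerate}
\item[(i)] Every $n\in\Lambda^*$ with $n(a)=0$ is a non-negative multiple of
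$a^2$.
\item[(ii)] If $x\in V$ and $a^2x=0$, then $ax^2\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\cK$ is connected and $\cV>0$ on it, $\cK\subset\Lambda$. By
\eqref{roots},
\begin{equation}\label{traces}
 h_t(x)=\sum\lambda_i(t,x),\qquad G_t(x,x)=\sum\lambda_i(t,x)^2
 \qquad(t\in\Lambda).
\end{equation}
Suppose that $t+\R x\subset\Lambda$. As $\Lambda$ is open and convex, it also
contains $e+\R x$. Then all $\lambda_i(e,x)$ vanish, so $G_e(x,x)=0$ and $x=0$.
Thus $\Lambda$ contains no line. If $G_t(x,x)=0$ for some $t\in\Lambda$, then
$P$ is constant on $t+\R x$, so this set lies in $\Lambda$ and $x=0$. Hence
$\Lambda$ is a moduli cone. The first formula in \eqref{traces} gives $a^2x>0$
for $a,x\in\Lambda$, and by continuity $a^2\in\Lambda^*$ for
$a\in\overline\Lambda$.

Now let $a\in\partial\Lambda$ and $a^2\neq0$. Then $P(a)=0$ and
$d_aP=3a^2\ne0$. So $a$ has a neighbourhood in which the set $\{P>0\}$ is
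connected. This set meets $\Lambda$ and is therefore contained in $\Lambda$. It
follows that $a+\varepsilon x\in\Lambda$ for small $\varepsilon>0$ whenever
$a^2x>0$. A functional $n$ as in (i) is thus non-negative on the half-space
$\{a^2x>0\}$, which proves (i).

For (ii) put $c=a+\varepsilon e\in\Lambda$. By \eqref{G}, the inequality
$G_c(x,x)\ge0$ reads
\[
 cx^2\le\frac{3\,(c^2x)^2}{2\,c^3}.
\]
Here $c^2x=O(\varepsilon)$ and $c^3=3\varepsilon\,a^2e+O(\varepsilon^2)$. We
have $a^2e>0$, because a non-zero element of $\Lambda^*$ is positive on
$\Lambda$. Letting $\varepsilon\to0$ gives $ax^2\le0$.
\end{proof}

\begin{pro}\label{obtuse}
The cone $\Lambda$ has obtuse normals.
\end{pro}
\begin{proof}
Let $a,b\in\overline\Lambda$ with $t=a+b\in\Lambda$, and let $n,n'\in\Lambda^*$
satisfy $n(a)=n'(b)=0$. We may assume that $n$ and $n'$ are non-zero. Then $a$
and $b$ lie on $\partial\Lambda$, so $a^3=b^3=0$. Put
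\[
 \alpha=a^2b=a^2t,\qquad\beta=ab^2=b^2t .
\]
These numbers are non-negative and
\begin{equation}\label{tcube}
 t^3=3(\alpha+\beta)>0 .
\end{equation}
Since $a^2,b^2\in\Lambda^*$ and $t\in\Lambda$, we have $\alpha=0$ if and only
if $a^2=0$, and $\beta=0$ if and only if $b^2=0$.

\smallskip
\noindent{\bf The case $\alpha\beta=0$:}
By symmetry assume that $a^2=0$. Then $\beta>0$, and $n'$ is a multiple of
$b^2$ by Lemma \ref{basic}(i). We have $at^2=\beta$, so $h_t(a)=1$ by
\eqref{tcube}. Now \eqref{G} gives
\[
 G_t(a,\cdot)=\frac{3(t^2-2ta)}{t^3}=\frac{3\,b^2}{t^3}.
\]
Therefore $\langle n,b^2\rangle_t=\frac13t^3\,n(a)=0$.

\smallskip
\noindent{\bf The case $\alpha\beta>0$:}
By Lemma \ref{basic}(i) we have to show that $\langle a^2,b^2\rangle_t\le0$.
Let $Q(x,y)=txy$, and define $\xi,\eta\in V$ by
\[
 t\xi=a^2,\qquad t\eta=b^2 .
\]
Evaluating $a^2$ and $b^2$ on $a$ and $b$ shows that they are linearly
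independent. So $\xi$ and $\eta$ span a plane $\Pi$. Its $Q$-orthogonal
complement is
\[
 T=\{x\in V\mid a^2x=b^2x=0\}.
\]
By Lemma \ref{basic}(ii),
\begin{equation}\label{QT}
 Q(x,x)=ax^2+bx^2\le0\qquad(x\in T).
\end{equation}

The identity $a^2-b^2=t(a-b)$ shows that $\xi-\eta=a-b$. With
$\gamma=Q(\xi,\eta)$ we obtain
\[
 Q(\xi,\xi)=\gamma+a^2(a-b)=\gamma-\alpha,\qquad
 Q(\eta,\eta)=\gamma-b^2(a-b)=\gamma-\beta .
\]
The determinant of $Q|_\Pi$ in the basis $\xi,\eta$ is therefore
\[
 \delta=(\gamma-\alpha)(\gamma-\beta)-\gamma^2
 =\alpha\beta-(\alpha+\beta)\gamma .
\]
Suppose that $\delta>0$. Then $Q$ is definite on $\Pi$, and it is negative
definite because $Q(\xi-\eta,\xi-\eta)=-(\alpha+\beta)$. Hence
$V=\Pi\oplus T$ is a $Q$-orthogonal decomposition, and by \eqref{QT} the form
$Q$ is negative semi-definite on $V$. This contradicts $Q(t,t)=t^3>0$. Thus
$\delta\le0$. Finally, \eqref{Ginv} and \eqref{tcube} give
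\[
 \langle a^2,b^2\rangle_t=\frac12\,\alpha\beta-\frac{t^3}{6}\,\gamma
 =\frac\delta2\le0 . \qedhere
\]
\end{proof}

Combining Proposition \ref{obtuse} with Corollary \ref{criterion} we obtain the
following bound.

\begin{theorem}\label{strong}
Let $X$ be hyperbolic. Every black hole in $\Lambda$ satisfies
\[
 M\ \ge\ F_\Lambda(q,t_\infty)
 =\max\{\,q(a-b)\mid a,b\in\overline\Lambda,\ a+b=t_\infty\,\},
\]
with strict inequality if the horizon is non-degenerate.
\end{theorem}

Since $F_\Lambda\ge m$ by Lemma \ref{duality}, this proves Theorem \ref{main}.

\begin{rem}
The threefold played no role in the proof of Theorem \ref{strong}. The theorem
holds for any hyperbolic cubic form for which $G_e$ is positive definite. The
hypersurface $\Lambda\cap\{\cV=1\}$ is closed in $V$, and by
\cite[Theorem 2.5]{CNS16} this is equivalent to its completeness. So
hyperbolicity provides a geodesically complete continuation of the scalar
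manifold.
\end{rem}

\section{Estimates for arbitrary threefolds}\label{arb}

We now drop the assumption of hyperbolicity and work in $\cK$. The second part
of Theorem \ref{general} follows from Corollary \ref{criterion}, Lemma
\ref{duality} and the next statement.

\begin{lem}
If $h^{1,1}(X)\le2$, then $\cK$ has obtuse normals.
\end{lem}
\begin{proof}
Let $a,b,n,n'$ be as in the definition, with $n,n'\ne0$. Then $a$ and $b$ lie
on $\partial\cK$ while their sum lies in $\cK$. So they are linearly
independent and form a basis of $V$, and $n',n$ are positive multiples of the
elements of the dual basis. By Lemma \ref{acute} the Gram matrix of $a,b$ has a
non-negative off-diagonal entry. The off-diagonal entry of its inverse is
therefore non-positive.
\end{proof}

For the first part we use subsolutions which are built from a single nef class.

\begin{lem}\label{nefsub}
For every non-zero $a\in\overline\cK$ the functions $F_a$ and $-F_a$, where
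\[
 F_a(t)=\frac{2\,q(a)}{h_t(a)}-q(t),
\]
are subsolutions on $\cK$.
\end{lem}
\begin{proof}
Since $a$ is nef, $at^2\ge0$ and $a^2t\ge0$. By \eqref{G} this gives
\begin{equation}\label{nefnorm}
 0<\|a\|_t\le h_t(a).
\end{equation}
So $F_a$ is smooth and homogeneous of degree one. The differential of
$t\mapsto h_t(a)$ is $-G_t(a,\cdot)$. Hence
$dF_a=2q(a)h_t(a)^{-2}\,G_t(a,\cdot)-q$, and
\[
 \|dF_a\|_t^2=\|q\|_t^2-\frac{4\,q(a)^2}{h_t(a)^2}
 \left(1-\frac{\|a\|_t^2}{h_t(a)^2}\right)\le\|q\|_t^2 . \qedhere
\]
\end{proof}

\begin{pro}\label{twothirds}
Every black hole satisfies $M\ge\frac23\,m(q,t_\infty)$.
\end{pro}
\begin{proof}
Write $m=m(q,t_\infty)$, and let $(a,b)$ and $(n_+,n_-)$ be optimal for
$F_\cK(q,t_\infty)$. By Lemma \ref{duality} the numbers
\[
 A=q(a)=n_+(a),\qquad B=-q(b)=n_-(b)
\]
are non-negative, and $m=A+B$ and $q(t_\infty)=A-B$. If $a=0$ or $b=0$, then
$m=|q(t_\infty)|\le M$, because $q$ and $-q$ are subsolutions. Otherwise
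$x=h_{t_\infty}(a)$ and $y=h_{t_\infty}(b)$ are positive and $x+y=3$. We apply
Proposition \ref{bogo} to $F_a$ and to $-F_b$ and get
\[
 m-M\le2A\,\frac{x-1}{x},\qquad m-M\le2B\,\frac{y-1}{y}.
\]
If $x\le1$ or $y\le1$, it follows that $M\ge m$. If $x,y>1$, we obtain
\[
 (m-M)\left(2+\frac1{x-1}+\frac1{y-1}\right)\le2m .
\]
Since $(x-1)+(y-1)=1$, the second factor on the left is at least $6$. Thus
$m-M\le m/3$.
\end{proof}

This completes the proof of Theorem \ref{general}.

\begin{rem}\label{flops}
Proposition \ref{twothirds} remains true if $t_\infty\in\cK$ and the moduli are
allowed to pass through flops. On the extended K\"ahler cone $\cV$ is a
piecewise cubic $C^2$ function and $G$ is positive definite (see
\cite[\S2]{AHR21}), which is all that the proof of Proposition \ref{bogo} uses.
The strict transform of a very ample linear system on $X$ has no fixed
component. So for $a\in\overline\cK$ the inequalities $at^2\ge0$ and
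$a^2t\ge0$ hold in every flopped model, and with them \eqref{nefnorm}.
\end{rem}

\section{Examples}\label{examples}

\subsection{Complete intersections}

Let $Y=Y_1\times\dots\times Y_l$, where each factor is a projective space or a
smooth projective surface. Let $U\subset H^2(Y,\R)$ be the direct sum of the
real N\'eron--Severi groups of the factors.

\begin{pro}\label{ci}
Let $X\subset Y$ be a Calabi--Yau threefold which is a complete intersection of
divisors with nef classes $D_1,\dots,D_k\in U$. If the restriction map
$U\to H^2(X,\R)$ is surjective, then $X$ is hyperbolic.
\end{pro}
\begin{proof}
We use the standard fact that derivatives preserve hyperbolicity. Call a
homogeneous polynomial on $U$ good if it is hyperbolic with respect to every
ample class. The polynomial $x\mapsto x^{\dim Y}$ is a positive multiple of
$\prod_ix_i^{\dim Y_i}$. Each factor is a power of a linear form, or the
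intersection form of a surface, which is good by the Hodge index theorem. So
$x^{\dim Y}$ is good.

Let $P$ be good of degree at least $2$ and let $D$ be ample. By \eqref{roots}
the derivative $\partial_DP$ is positive on the ample cone, and by Rolle's
theorem it is hyperbolic with respect to $D$. G{\aa}rding's theorem shows that
it is good. By induction $x\mapsto D_1\cdots D_k\,x^3$ is good if the $D_j$ are
ample.

Nef classes are limits of ample classes, and for ample $e$ the leading
coefficient of
\[
 s\mapsto D_1\cdots D_k\,(x+se)^3=\big((x+se)|_X\big)^3
\]
is positive. The roots of this polynomial are therefore limits of real numbers.
As $U\to V$ is onto, $X$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cicy}]
In a smooth family of Calabi--Yau threefolds the cubic form is locally
constant, and an ample class stays ample on the nearby fibres. By
G{\aa}rding's theorem hyperbolicity does not depend on the choice of
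$e\in\cK$. It is therefore invariant under deformation.

Anderson, Gao, Gray and Lee \cite[\S\S2,\,5,\,6]{AGGL17} show that, up to
deformation, each of the $7868$ families has a description in which all of
$H^2(X,\R)$ is restricted from the ambient space. In all but $48$ cases it is a
complete intersection in a product of projective spaces. In the remaining
cases it is an anticanonical hypersurface in a product of two del Pezzo or
rational elliptic surfaces, and the anticanonical class of such a product is
nef. Proposition \ref{ci} applies in every case.

The cubic form of a free quotient is, up to a positive factor, the restriction
of the cubic form to the invariant classes. These include an ample class, so
the quotient is hyperbolic as well. The corollary now follows from Theorem
\ref{main}.
\end{proof}

If the nef cone is generated by a basis $H_1,\dots,H_l$ of $V$, then
\eqref{defF} gives
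\begin{equation}\label{simplicial}
 m\Big(q,\sum t_iH_i\Big)=\sum|q(H_i)|\,t_i .
\end{equation}
This is the case for the hypersurface in $(\PP^1)^4$ from the introduction,
because it contains a fibre of each of the four projections to $(\PP^1)^3$.

\subsection{A toric hypersurface}\label{toric}

In the first model of \cite{MT23} the volume is a positive multiple of
\[
 y\,(y+z)\,(x+2y-2z),
\]
and the K\"ahler cone is given by $x>2z$, $y>0$, $z>0$. A product of linear
forms is hyperbolic, so \eqref{wgc} holds. For $q=q_1x+q_2y+q_3z$ formula
\eqref{simplicial} reads
\[
 m=|q_1|\,(x-2z)+|q_2|\,y+|2q_1+q_3|\,z .
\]
In \cite{MT23} some black holes in three-parameter models are reported to be
stable against decay into BPS and anti-BPS particles. The quantity with which
the mass is compared there is $|q_1|x+|q_2|y+|q_3|z$. The coordinate vectors
are not all nef, and this quantity can be larger than $m$. In the present model
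it is larger whenever $q_1q_3<0$.

The same model shows that Theorem \ref{strong} is sharp in non-BPS directions.
Write $\cV=\ell_1\ell_2\ell_3$ with linear forms $\ell_i$ which are positive on
$\Lambda$, and let $q=\sum c_i\ell_i$. Then
\[
 F_\Lambda(q,t)=\sum|c_i|\,\ell_i(t),\qquad
 \|q\|_t^2=\sum c_i^2\,\ell_i(t)^2 .
\]
A BPS black hole of charge $\sum|c_i|\ell_i$ has mass $F_\Lambda(q,t_\infty)$.
Since $\|q\|_t$ does not depend on the signs of the $c_i$, the same functions
$\mu$ and $t$ describe a black hole of charge $q$.

\subsection{A quartic}

Proposition \ref{obtuse} does not extend to hyperbolic polynomials of degree
four. Let
\[
 P=(x^2-z^2)(y^2-z^2),\qquad\Lambda=\{x>|z|,\ y>|z|\}.
\]
The normals at $a=(1,2,1)$ and $b=(1,2,-1)$ are $n=x-z$ and $n'=x+z$. At
$a+b=(2,4,0)$ the Hessian of $-\log P$ is diagonal with entries $\frac12$,
$\frac18$, $\frac58$. Hence $\langle n,n'\rangle_{a+b}=2-\frac85>0$.

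\appendix

\section{The constraint equation}\label{app}

Here we explain why the black holes of the supergravity theory satisfy
\eqref{constraint} and \eqref{horizon}. Choose a basis of $V$, with
intersection numbers $C_{IJK}$. Without the hypermultiplets the bosonic action
is
\[
 \frac1{16\pi G_5}\int\Big(R*1-\tfrac12G_{IJ}\,dt^I\wedge*dt^J
 -\tfrac12G_{IJ}\,F^I\wedge*F^J
 -\tfrac16C_{IJK}\,F^I\wedge F^J\wedge A^K\Big),
\]
where $\cV(t)=1$; see \cite[\S2.1]{LSVY23}, whose metric $G_{IJ}$ is one half
of ours. As in that paper we set $G_5=\pi/4$.

In the exterior of a static $SO(4)$-invariant black hole we use the radius $r$
of the orbits as a coordinate and write the metric as
\[
 -N(r)^2d\tau^2+u^{-2}dr^2+r^2g_{S^3},\qquad u^2=1-\frac{\mu(r)}{r^2}.
\]
The function $u$ is positive in the exterior and tends to zero at the horizon.
This is \eqref{horizon}. The ADM mass is
$3\pi\mu(\infty)/(8G_5)=\frac32\mu(\infty)$.

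An invariant two-form is a multiple of $d\tau\wedge dr$, so the Chern--Simons
term does not contribute. If $\mathcal E^I$ is the radial electric field in an
orthonormal frame, the Maxwell equations say that $r^3G_{IJ}\mathcal E^J$ is
constant. We denote this constant by $2q_I$. The slices
$\tau=\mathrm{const}$ are totally geodesic and have scalar curvature
$3\mu'/r^3$. The Hamiltonian constraint is therefore
\[
 \frac{3\mu'}{r^3}=\frac12\,u^2\|t'\|_t^2+\frac12\,\|\mathcal E\|_t^2
 =\frac12\,u^2\|t'\|_t^2+\frac{2}{r^6}\,\|q\|_t^2 ,
\]
which is \eqref{constraint} with equality. Neutral hypermultiplets add a
non-negative term to the right hand side, so \eqref{constraint} continues to
hold when they vary.

It remains to check the normalization of $q$. For constant moduli the equation
integrates to
\[
 \mu=\frac{2M}{3}-\frac{\|q\|_t^2}{3r^2},
\]
and for $q\ne0$ there is a horizon precisely if $M\ge\sqrt3\,\|q\|_t$. At a BPS
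attractor point $q$ is a positive multiple of $h_t$, and then
$\sqrt3\,\|q\|_t=q(t)$ by \eqref{euler}. Thus the extremal black hole has the
same mass as a BPS particle of charge $q$, as it should.

\end{document}
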